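\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\K}{{\sf K}}
\renewcommand{\L}{{\sf L}}
\newcommand{\M}{{\sf M}}
\newcommand{\W}{{\sf W}}
\newcommand{\B}{{\sf B}}
\newcommand{\Oc}{{\sf O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}

\title{Flag polytopes that are not vertex-decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure simplicial complex is \emph{weakly $k$-decomposable} if it can be
reduced to one of its facets by deleting faces of dimension at most $k$,
one at a time, so that it stays pure throughout. It is
\emph{vertex-decomposable} if this can be done by deleting vertices whose
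links are themselves vertex-decomposable. A complex is \emph{flag} if every
clique of its graph is a face.

Provan and Billera introduced decomposability in order to bound the
diameters of polytopes. Some simplicial polytopes are known to fail it, but
these examples are not flag. Flag polytopes satisfy the Hirsch bound, and
the standard ones are vertex-decomposable.

We show that a flag simplicial $d$-polytope that is not vertex-decomposable
exists if and only if $d\ge4$. For every $d\ge6$ we construct a flag
simplicial $d$-polytope that is not even weakly
$(\lfloor d/2\rfloor-3)$-decomposable, which is optimal up to a factor of
$2+o(1)$. All of our polytopes are balanced as well.
\end{abstract}

\section{Introduction}

\heading{Decomposability and diameter. }
The Hirsch conjecture stated that in a simplicial $d$-polytope with $n$
vertices, one can walk from any facet to any other by crossing at most
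$n-d$ ridges. It was disproved by Santos \cite{San12}. An influential
approach to this bound and to its polynomial relaxations is due to Provan
and Billera \cite{PB80}, who proposed to take the boundary complex apart by
deleting small faces.

All simplicial complexes in this paper are finite, and we identify faces
with their vertex sets. The boundary complex of a simplicial polytope $P$ is
denoted by $\partial P$, and properties of $\partial P$ are also attributed
to $P$. The \emph{deletion} and the \emph{link} of a face $\tau$ of a
complex $\K$ are
$$
\K\setminus\tau:=\{\sigma\in\K:\tau\not\subseteq\sigma\},\qquad
\lk_\K\tau:=\{\sigma\in\K:\sigma\cap\tau=\emptyset,\ \sigma\cup\tau\in\K\}.
$$
A complex $\K$ is \emph{$k$-decomposable} if it is pure and either it is a
simplex, or it has a nonempty face $\tau$ of dimension at most $k$ such that

(i) $\K\setminus\tau$ is $k$-decomposable and has the same dimension as
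$\K$, and

(ii) $\lk_\K\tau$ is $k$-decomposable.

\noindent
Omitting (ii) from this recursive definition gives the \emph{weakly
$k$-decomposable} complexes. For $k=0$ one speaks of \emph{(weakly)
vertex-decomposable} complexes.

Provan and Billera proved that vertex-decomposable complexes satisfy the
Hirsch bound, and that the diameter of a weakly $k$-decomposable complex is
at most twice its number of $k$-dimensional faces. They also showed that all
simplicial polytopes of dimension at most $3$ are vertex-decomposable, and
that a pure $(d-1)$-dimensional complex is $(d-1)$-decomposable exactly when
it is shellable. By the theorem of Bruggesser and Mani \cite{BM71}, every
simplicial $d$-polytope is therefore $(d-1)$-decomposable.

Small faces do not always suffice. Klee and Kleinschmidt \cite{KK87} observed
that a $4$-polytope of Lockeberg is not vertex-decomposable. De Loera and
Klee \cite{DK12} found the first polytopes that are not weakly
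vertex-decomposable, among the polars of transportation polytopes. H\"ahnle,
Klee, and Pilaud \cite{HKP14} then showed that $d$-polytopes of this kind
fail to be weakly $k$-decomposable for $k$ of order $\sqrt d$.

\heading{Flag and balanced polytopes. }
A complex is \emph{flag} if every set of pairwise adjacent vertices is a
face. A $(d-1)$-dimensional complex is \emph{balanced} if its graph has a
proper coloring with $d$ colors.

None of the polytopes just mentioned is flag, and there are reasons to expect
flag polytopes to behave better. Two basic sources of them are barycentric
subdivisions of polytopes and repeated edge subdivisions of cross-polytopes,
and both give only vertex-decomposable complexes \cite{PB80}. Moreover,
Adiprasito and Benedetti \cite{AB14} proved, by a different method, that
every flag polytope satisfies the Hirsch bound. So for flag polytopes, the
diameter is no obstruction to vertex-decomposability.

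This raises the question whether every flag polytope is vertex-decomposable,
or at least weakly $k$-decomposable for some constant $k$. To our knowledge,
both versions have been open.

\heading{Results. }
We answer both in the negative, even for polytopes that are flag and balanced
at the same time.

\begin{theorem}\label{t:main}\

{\rm (a)} For every $d\ge6$ there is a flag balanced simplicial $d$-polytope
that is not weakly $(\lfloor d/2\rfloor-3)$-decomposable.

{\rm (b)} For every $d\ge4$ there is a flag balanced simplicial $d$-polytope
that is not vertex-decomposable.
\end{theorem}

By the results quoted above, the linear growth in (a) and the bound $d\ge4$
in (b) are best possible. Thus flag polytopes can require considerably larger
faces than the $\sqrt d$ established in \cite{HKP14} for general polytopes.

The examples are made from cyclic polytopes with the help of two
propositions. The first one makes a polytope flag and balanced while leaving
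a prescribed part of it intact.

\begin{proposition}\label{p:flag}
Let $P$ be a simplicial $d$-polytope, and let $\M$ be a subcomplex of
$\partial P$ that is a flag complex and has a proper coloring with $d$
colors. Then some sequence of stellar subdivisions turns $\partial P$ into
the boundary complex of a flag balanced simplicial $d$-polytope that contains
$\M$ as an induced subcomplex.
\end{proposition}

The second one creates the obstacles. The \emph{suspension} of a complex $\W$
with apexes $y,y'$ consists of the faces $\sigma$, $\sigma\cup\{y\}$, and
$\sigma\cup\{y'\}$ with $\sigma\in\W$. If the link of a face $\rho$ is such a
suspension, then every facet containing $\rho$ contains $y$ or $y'$. Hence a
decomposition cannot remove both $\rho\cup\{y\}$ and $\rho\cup\{y'\}$ while
$\rho$ is still present.

\begin{proposition}\label{p:susp}
Let $P$ be a simplicial $d$-polytope. For each $c$ in a finite index set, let
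$F_c$ be a facet of $P$, let $\rho_c\subset F_c$ be a nonempty face, and let
$y_c,y'_c$ be distinct vertices of $F_c\setminus\rho_c$. Suppose that
$\rho_c\not\subseteq F_{c'}$ whenever $c\ne c'$. Then there is a simplicial
$d$-polytope $P'$ with the following properties.

{\rm (i)} Every face of $\partial P$ that contains none of the $\rho_c$ is a
face of $\partial P'$.

{\rm (ii)} Each $\rho_c$ is a face of $\partial P'$, and its link is the
suspension, with apexes $y_c,y'_c$, of a flag balanced complex $\W_c$.

{\rm (iii)} The vertex sets of the $\W_c$ are disjoint from one another and
from that of $P$.
\end{proposition}

For Theorem~\ref{t:main}(a) we choose the faces $\rho_c$ at random, and there
are so many of them that every order of deletions runs into one. A union
bound over all orders was used in a similar way by Ne\v{s}et\v{r}il and
R\"odl \cite{NR78} for the ordering property of graphs. Part (b) rests on
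pairs of linked $4$-cycles. The idea that short entangled cycles prevent
vertex-decomposability comes from Hachimori and Ziegler \cite{HZ00}, who used
knots in non-polytopal spheres.

\heading{Open problems. }
Let $\kappa(d)$ be the least $k$ for which all flag simplicial $d$-polytopes
are weakly $k$-decomposable. We now have
$\lfloor d/2\rfloor-2\le\kappa(d)\le d-1$, and we do not know which side is
closer to the truth. Our counting argument needs many more faces $\rho_c$ than
there are $k$-dimensional faces in the subcomplex that carries them. It seems
unlikely to go beyond $d/2$, since by the Dehn--Sommerville relations the face
numbers up to dimension $\lfloor d/2\rfloor-1$ determine all the others
linearly.

We also do not know whether every flag polytope of dimension $4$ or $5$ is
weakly vertex-decomposable. The proof of Theorem~\ref{t:main}(b) makes
essential use of the condition on links.

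\section{Flag and Balanced Subdivisions}

This section is devoted to Proposition~\ref{p:flag}. The \emph{stellar
subdivision} of a complex at a nonempty face $\tau$ introduces a new vertex
$v_\tau$. It removes every face $\eta\supseteq\tau$, and for each such $\eta$
it adds the faces $\sigma\cup\{v_\tau\}$ with $\sigma\subseteq\eta$ and
$\tau\not\subseteq\sigma$. If $\tau$ is a vertex, this merely renames it. A
stellar subdivision of the boundary complex of a simplicial $d$-polytope is
again the boundary complex of a simplicial $d$-polytope \cite{ES74}. The
following fact is well known.

\begin{lemma}\label{l:edge}
The stellar subdivision of a flag complex $\K$ at an edge $e$ is flag.
\end{lemma}

\begin{proof}
Let $\sigma$ be a clique of the new graph. Then
$\sigma':=\sigma\setminus\{v_e\}$ is a clique of the old graph and does not
contain $e$, so it is a face before and after the subdivision. Suppose that
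$v_e\in\sigma$. Then every vertex of $\sigma'$ forms a face of $\K$ together
with $e$. Hence $\sigma'\cup e$ is a clique of the old graph, and so a face
of $\K$. It follows that $\sigma$ is one of the added faces.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:flag}]
We first subdivide at all faces of $\partial P$ that are not in $\M$, in the
order of decreasing dimension. This gives the barycentric subdivision of
$\partial P$ relative to $\M$. Its faces are the sets
$$
\sigma\cup\{v_{\tau_1},\dots,v_{\tau_r}\},\qquad
r\ge0,\quad \sigma\in\M,\quad \tau_i\in\partial P,\quad \tau_i\notin\M,\quad
\sigma\subset\tau_1\subset\dots\subset\tau_r .
$$
In particular, $\M$ is an induced subcomplex. Let us consider a clique. Its
vertices from $\M$ are pairwise adjacent in $\M$, so they form a face
$\sigma\in\M$. Its other vertices correspond to pairwise comparable faces
$\tau_i$, each of which contains $\sigma$. So the clique is a face, and the
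subdivision is flag.

Next we make the complex balanced by subdividing monochromatic edges, in the
manner of Izmestiev and Joswig \cite{IJ03}. We color $\M$ properly with the
colors $1,\dots,d$, and we give all other vertices the color $1$. Then we
perform stages $t=1,\dots,d-1$. In stage $t$, as long as there is an edge with
both ends of color $t$, we subdivide it and give the new vertex the color
$t+1$.

Each such step decreases the number of monochromatic edges of color $t$ and
creates no monochromatic edge of color $t$ or less. Thus the process ends, and
afterwards only the color $d$ can appear on a monochromatic edge. No edge of
$\M$ is ever subdivided, so $\M$ remains an induced subcomplex, and the
complex remains flag by Lemma~\ref{l:edge}.

We claim that the following holds at all times:
\begin{quote}
$(*)$ If a facet contains a vertex of color $t$ that is not in $\M$, then it
contains vertices of all the colors $1,\dots,t-1$.
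\end{quote}
At the beginning there is nothing to check. A monochromatic edge has an end
outside $\M$, because $\M$ is induced and properly colored. So by $(*)$, a
facet containing a monochromatic edge of color $t$ contains all the colors
$1,\dots,t$. When this edge is subdivided, the facet is replaced by two
facets, and each of them has all the colors of the old one. Hence $(*)$ is
preserved.

Finally, by $(*)$, a facet containing a monochromatic edge of color $d$ would
have at least $d+1$ vertices. So there is no such edge, and the coloring is
proper.
\end{proof}

\section{Links That Are Suspensions}

We turn to Proposition~\ref{p:susp}. The first step is to shrink the link of
each $\rho_c$ to the boundary of a simplex. We do this by adding a point
beyond all facets through $\rho_c$ except one. Placements of this kind are
familiar from Shemer's sewing construction \cite{She82}.

We use the beneath--beyond theorem \cite[Theorem~5.2.1]{Gru03} in the
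following form. Let $P$ be a simplicial polytope, and let $x\notin P$ be a
point lying on none of its facet hyperplanes. Call a facet \emph{visible} if
its hyperplane separates $x$ from the interior of $P$. Then
$\conv(P\cup\{x\})$ is simplicial. Its facets are the invisible facets of $P$
and the sets $R\cup\{x\}$, where $R$ is a ridge of $P$ lying in one visible
and one invisible facet.

\begin{lemma}\label{l:shrink}
Let $P$ be a simplicial $d$-polytope. For each $c$ in a finite index set, let
$F_c$ be a facet and let $\rho_c$ be a nonempty proper subset of $F_c$.
Suppose that $\rho_c\not\subseteq F_{c'}$ whenever $c\ne c'$. Then there are
points $x_c$ such that the convex hull $Q$ of $P$ and all the $x_c$ is
simplicial and has the following properties.

{\rm (i)} Every face of $\partial P$ that contains none of the $\rho_c$ is a
face of $\partial Q$.

{\rm (ii)} Each $\rho_c$ is a face of $\partial Q$, and its link is the
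boundary of the simplex $\Delta_c:=(F_c\setminus\rho_c)\cup\{x_c\}$.
\end{lemma}

\begin{proof}
We begin with a single pair $\rho\subset F$. Let $p$ and $p'$ be the
barycenters of $\rho$ and $F$, let $o$ be an interior point of $P$, and for a
small $\varepsilon>0$ put
$$
x:=p-\varepsilon(p'-p)+\varepsilon^2(o-p).
$$
Let $G$ be a facet, and let $g$ be an affine function that vanishes on $G$ and
is negative at $o$. If $\rho\not\subseteq G$, then $g(p)<0$, and so $g(x)<0$.
If $\rho\subseteq G$, then
$$
g(x)=-\varepsilon g(p')+\varepsilon^2g(o).
$$
This is negative for $G=F$. For $G\ne F$ we have $g(p')<0$, and so it is
positive. Thus the visible facets are exactly the facets other than $F$ that
contain $\rho$.

Every face is the intersection of the facets containing it. So a face not
containing $\rho$ lies in a facet not containing $\rho$, and it survives the
addition of $x$. The facets of $\conv(P\cup\{x\})$ that contain $\rho$ are $F$
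and the sets $(F\setminus\{v\})\cup\{x\}$ with $v\in F\setminus\rho$. This
proves the lemma for one pair.

In general we treat the pairs one by one. Since $F_c$ contains no $\rho_{c'}$
with $c'\ne c$, it is still a facet when its turn comes. After that, all
facets containing $\rho_c$ are subsets of $F_c\cup\{x_c\}$, so none of them is
visible at a later step. Consequently they all survive, and no ridge
containing $\rho_c$ gives rise to a new facet. Hence the link of $\rho_c$ does
not change any more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:susp}]
We start from the polytope $Q$ of Lemma~\ref{l:shrink} and perform stellar
subdivisions at faces that properly contain some $\rho_c$. A subdivision at
$\rho_c\cup\omega$, where $\omega$ is a nonempty face of the link of $\rho_c$,
acts on this link as the stellar subdivision at $\omega$. It removes only
faces containing $\rho_c$, which gives (i). The facets that it removes or
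creates have no vertex of $P$ outside $F_c$. So they contain no $\rho_{c'}$
with $c'\ne c$, and we can deal with each $c$ separately.

We first take $\omega=\{y_c,y'_c\}$, and we call the new vertex $m_c$. Let
$$
\Delta'_c:=(\Delta_c\setminus\{y_c,y'_c\})\cup\{m_c\}.
$$
The facets of the link of $\rho_c$ are now the sets
$(\Delta'_c\setminus\{v\})\cup\{y_c\}$ and
$(\Delta'_c\setminus\{v\})\cup\{y'_c\}$ with $v\in\Delta'_c$. That is, the link
is the suspension of the boundary of $\Delta'_c$.

Then we let $\omega$ run through all nonempty proper subsets of $\Delta'_c$,
including the singletons, in the order of decreasing size. The link becomes
the suspension of the barycentric subdivision $\W_c$ of the boundary of
$\Delta'_c$. Like every barycentric subdivision, $\W_c$ is flag and balanced.
All of its vertices were created in the steps belonging to $c$, and so (ii)
and (iii) hold.
\end{proof}

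\section{Weak Decomposability Versus Dimension}

Our next aim is Theorem~\ref{t:main}(a). We fix $j:=\lfloor d/2\rfloor\ge3$
and a large integer $q$, and we write $[j]:=\{1,\dots,j\}$.

We define a graph whose vertices are the triples $(i,a,s)$, where $i\in[j]$,
$a$ is a map $[j]\setminus\{i\}\to[q]$, and $s\in\{+,-\}$. Two vertices
$(i,a,s)$ and $(i',a',s')$ are adjacent if
$$
i\ne i'\quad\mbox{and}\quad a(i')=a'(i).
$$
Let $\L$ be the flag complex formed by the cliques of this graph. The first
coordinate is a proper coloring of $\L$ with $j$ colors. We call $(i,a,+)$ and
$(i,a,-)$ \emph{twins}.

A \emph{labeling} is a map $c$ from the two-element subsets of $[j]$ to $[q]$.
There are $T:=q^{\binom j2}$ labelings. For a labeling $c$ and $i\in[j]$, let
$c_i$ be the map $i'\mapsto c(\{i,i'\})$. The $2j$ vertices $(i,c_i,\pm)$
induce a subcomplex $\Oc_c$ of $\L$, which is the boundary of a
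$j$-dimensional cross-polytope. Its \emph{ridges} are its faces with $j-1$
vertices. There are $j2^{j-1}$ of them, and each lies in exactly two facets
of $\Oc_c$.

A face of $\L$ with color set $J\subseteq[j]$ amounts to a choice of $|J|$
signs and of labels for all the pairs that meet $J$. This has three
consequences.

(L1) The complex $\L$ is the union of the $\Oc_c$.

(L2) A face with at least $j-1$ vertices lies in only one $\Oc_c$, because
every pair meets its color set.

(L3) Call a nonempty face of $\L$ \emph{small} if it has at most $j-2$
vertices. Then there are at most $3^jT/q$ small faces, because some pair
misses the color set of such a face.

\smallskip
Let $\pi$ be a sequence of distinct small faces. We say that a face of $\L$ is
\emph{removed} by the first term of $\pi$ that it contains, if there is one.
We call $\pi$ \emph{exhaustive} if it removes all facets of $\L$ with at most
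one exception. A ridge $\rho$ of $\Oc_c$ is \emph{stranded} by $\pi$ if some
initial segment of $\pi$ removes both facets of $\Oc_c$ containing $\rho$ but
does not remove $\rho$.

\begin{lemma}\label{l:random}
If $q$ is large enough, then one can choose a ridge $\rho_c$ in each $\Oc_c$
so that every exhaustive sequence strands at least one of the $\rho_c$.
\end{lemma}

\begin{proof}
Let us fix an exhaustive sequence $\pi$. By (L2), there are at least $T-1$
labelings $c$ for which $\pi$ removes all facets of $\Oc_c$. We check that
$\pi$ strands a ridge of each such $\Oc_c$. Let $\tau$ be the last term of
$\pi$ that removes a facet of $\Oc_c$, let $\sigma$ be such a facet, and let
$y\in\tau$. The ridge $\sigma\setminus\{y\}$ does not contain $\tau$. It
contains no earlier term either, because $\sigma$ does not. Since all facets
of $\Oc_c$ are removed by $\tau$ or earlier, this ridge is stranded.

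Now we choose the $\rho_c$ independently and uniformly at random. The
probability that $\pi$ strands none of them is at most
$$
\Bigl(1-\frac1{j2^{j-1}}\Bigr)^{T-1}\le\exp\Bigl(-\frac{T-1}{j2^{j-1}}\Bigr).
$$
If $N$ is the number of small faces, then there are at most $(N+1)^N$
sequences $\pi$. For fixed $j$ and $q\to\infty$, (L3) gives
$$
N\ln(N+1)=O\Bigl(\frac{T\ln q}{q}\Bigr)=o(T).
$$
So the probability that some exhaustive sequence strands none of the $\rho_c$
tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
We fix ridges $\rho_c$ as in Lemma~\ref{l:random}. Let $y_c,y'_c$ be the twins
that complete $\rho_c$ to facets of $\Oc_c$. By (L1) and (L2), the only faces
of $\L$ containing $\rho_c$ are $\rho_c$, $\rho_c\cup\{y_c\}$, and
$\rho_c\cup\{y'_c\}$.

We place the vertices of $\L$ on the moment curve in $\R^{2j}$ so that twins
are consecutive, and we let $C$ be their convex hull. By Gale's evenness
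condition \cite[Theorem~0.7]{Zie95}, any $j$ pairs of twins form a facet of
the cyclic polytope $C$. If $d=2j$, we set $P:=C$, and we let $F_c$ be the
vertex set of $\Oc_c$. If $d=2j+1$, we let $P$ be the bipyramid over $C$, and
we add one of its two apexes to each $F_c$. In both cases $F_c$ is a facet of
$P$. We have $\L\subseteq\partial P$ by (L1), and
$\rho_c\not\subseteq F_{c'}$ for $c\ne c'$ by (L2).

Let $P'$ and the $\W_c$ be given by Proposition~\ref{p:susp}. Its parts (i)
and (ii) show that $\L\subseteq\partial P'$. Let $\M$ be the union of $\L$ and
the closed stars of all the $\rho_c$ in $\partial P'$. The closed star of
$\rho_c$ is the join of $\W_c$ with the subcomplex of $\L$ generated by
$\rho_c\cup\{y_c\}$ and $\rho_c\cup\{y'_c\}$. In particular, $\L$ is an
induced subcomplex of $\M$.

We verify the assumptions of Proposition~\ref{p:flag} for $\M$. A clique of
$\M$ with all vertices in $\L$ is a face of $\L$. A clique with a vertex in
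$\W_c$ consists of a subset of $\rho_c$, at most one of the nonadjacent
vertices $y_c,y'_c$, and a clique of $\W_c$. Since $\W_c$ is flag, such a
clique is a face of the closed star of $\rho_c$. So $\M$ is flag. The facets
of the balanced complex $\W_c$ have $d-j$ vertices. Coloring each $\W_c$ with
$j+1,\dots,d$ therefore extends the coloring of $\L$ to a proper coloring of
$\M$ with $d$ colors.

We obtain a flag balanced simplicial $d$-polytope whose boundary complex $\K$
contains $\M$, and hence $\L$, as an induced subcomplex. The links
$\lk_\M\rho_c\subseteq\lk_\K\rho_c$ are spheres of the same dimension, so they
coincide. Thus
\begin{equation}\label{e:trap}
\mbox{every facet of $\K$ containing $\rho_c$ contains $y_c$ or $y'_c$.}
\end{equation}

Suppose that $\K$ is weakly $(j-3)$-decomposable. Then there are pure
$(d-1)$-dimensional complexes $\K=\K_0,\K_1,\dots,\K_r$ such that $\K_r$ is a
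simplex and $\K_t=\K_{t-1}\setminus\tau_t$, where $\tau_t\in\K_{t-1}$ is a
nonempty face with at most $j-2$ vertices. Let $\pi$ be the subsequence of
those $\tau_t$ that lie in $\L$. The other $\tau_t$ are contained in no face
of $\L$, so a face of $\L$ disappears exactly when $\pi$ removes it. As $\L$ is
induced in $\K$, the simplex $\K_r$ contains at most one facet of $\L$. So
$\pi$ is exhaustive.

By the choice of the ridges, there are $c$ and $t$ such that $\K_t$ contains
$\rho_c$ but neither $\rho_c\cup\{y_c\}$ nor $\rho_c\cup\{y'_c\}$. By
(\ref{e:trap}), $\rho_c$ lies in no $(d-1)$-dimensional face of $\K_t$. This
contradicts the fact that $\K_t$ is pure of dimension $d-1$.
\end{proof}

\section{Linked Cycles in Dimension Four}

It remains to establish Theorem~\ref{t:main}(b). We need three standard facts.
Links in a vertex-decomposable complex are vertex-decomposable \cite{PB80};
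vertex-decomposable complexes are shellable \cite{PB80}; and a pure shellable
$r$-dimensional complex is homotopy equivalent to a wedge of $r$-spheres
\cite{Bjo95}. A proper subcomplex of an $r$-sphere has no $r$-dimensional
homology. So if it is $r$-dimensional and vertex-decomposable, then it is
contractible.

We call two disjoint cycles in a $3$-sphere \emph{linked} if their linking
number is odd; see \cite[Section~5.D]{Rol76}. If $z$ and $z'$ are linked, then
$z'$ is not null-homologous in the complement of $z$. The linking number
modulo $2$ can be computed by counting the transversal crossings of $z'$ with
a disc bounded by $z$. If the sphere is the boundary of a $4$-polytope, it can
also be computed by counting the transversal crossings of two $2$-chains in
the polytope that are bounded by $z$ and $z'$.

\begin{lemma}\label{l:link}
Let $\K$ be a triangulated $3$-sphere, and let $\B$ be a $3$-dimensional
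vertex-decomposable subcomplex. Let $z=(u,x,u',x')$ be an induced $4$-cycle of
$\K$ such that $u$ and $u'$ are not vertices of $\B$. Then no cycle of $\B$
that avoids $x$ and $x'$ is linked with $z$.
\end{lemma}

\begin{proof}
The complex $\B$ is contractible, since it is a proper subcomplex of $\K$. If
$x$ is a vertex of $\B$, then $\lk_\B x$ is a $2$-dimensional
vertex-decomposable subcomplex of the $2$-sphere $\lk_\K x$. It misses $u$,
and so it is contractible. The same holds for $x'$. As $x$ and $x'$ are not
adjacent, the deletion of one of them does not change the link of the other.

Deleting a vertex with a contractible link preserves the homotopy type.
Therefore the faces of $\B$ that contain neither $x$ nor $x'$ form a
contractible complex. This complex is disjoint from $z$, so each of its cycles
is null-homologous in the complement of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
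The bipyramid over a flag balanced polytope is flag and balanced, and the link
of an apex is the boundary complex of the original polytope. So it is enough
to treat $d=4$.

Let $C$ be the convex hull of $80$ points on the moment curve in $\R^4$,
numbered in order by the elements of $\Z_{80}$. Every two vertices of $C$ span
an edge, and any two disjoint pairs $\{i,i+1\}$ and $\{l,l+1\}$ form a facet.
We color the vertex $i$ red if $i\equiv0,1\pmod4$, and blue otherwise. Any
three consecutive vertices include both colors.

We apply Lemma~\ref{l:shrink} with
$$
F_i:=\{i,\,i+1,\,i+5,\,i+6\},\qquad \rho_i:=\{i,\,i+6\},\qquad i\in\Z_{80}.
$$
This is possible because $\rho_i$ is the only pair in $F_i$ with difference
$\pm6$. We get a simplicial polytope $Q\supseteq C$ in which all edges of $C$
are still edges, and in which the link of $\rho_i$ is the cycle
$(i+1,\,x_i,\,i+5)$. We subdivide each edge $\{i+1,i+5\}$ by a new vertex
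$m_i$. The vertices $i+1$ and $i+5$ have the same color, and we give $x_i$ and
$m_i$ the other one.

Let $\M$ be the graph formed by all edges of $C$ with ends of different colors
and by all the cycles
$$
z_i:=(i+1,\,x_i,\,i+5,\,m_i).
$$
It is bipartite, and hence it is a flag complex. Proposition~\ref{p:flag}
yields a flag balanced simplicial $4$-polytope whose boundary complex $\K$
contains $\M$ as an induced subcomplex. We regard $\K$ as a subdivision of
$\partial Q$, in which no edge of $\M$ is subdivided further. Note that every
$4$-cycle of $\M$ is induced in $\K$.

Suppose that $\K$ is vertex-decomposable, and let us delete its vertices as in
the definition. Only four vertices remain at the end. So at some moment the
deleted vertices of $C$ form a set $Y\subset\Z_{80}$ with exactly five
elements. The complex $\B$ that is left at this moment is $3$-dimensional and
vertex-decomposable. It is an induced subcomplex of $\K$, so it contains every
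cycle of $\M$ with vertices in $\Z_{80}\setminus Y$. In each of the following
two cases we find a pair of linked cycles that contradicts Lemma~\ref{l:link}.

First, let $Y$ consist of consecutive vertices, say $Y=\{i+1,\dots,i+5\}$. We
take $z:=z_i$ and $z':=(i,\,i+6,\,i+8,\,i+10)$. The colors alternate along
$z'$, so $z'$ is a cycle of $\B$. As a curve, $z$ is the link of the edge
$\rho_i$ in $\partial Q$. The cone over $z$ with apex at the midpoint of
$\rho_i$ is a disc in $\partial Q$. It meets the edges of $Q$ only in $z$ and
in this midpoint, where $\rho_i$ crosses it. Since $z'$ is disjoint from $z$
and passes through $\rho_i$ once, the two cycles are linked.

Second, let $Y$ split into at least two maximal runs of cyclically consecutive
vertices. Then there are vertices $u,u'\in Y$ of the same color in different
runs. Indeed, this is clear if there are three runs or more. If there are just
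two, then one of them has at least three vertices and contains both colors.

The $75$ vertices outside $Y$ form at most five runs, so one of these runs,
$J$, has at least $15$ vertices. It lies in one of the two arcs between $u$ and
$u'$, and the other arc contains a vertex $v\notin Y$. We cut five consecutive
triples out of $J$ and pick one vertex from each. In this way we obtain
$a,x,b,x',w\in J$, in this order, such that $x$ and $x'$ differ in color from
$u$, while $a$ and $b$ differ in color from $v$, and $w$ has the color of $v$.
After exchanging the names of $u$ and $u'$ if necessary, the cyclic order is
$$
u,\ v,\ u',\ a,\ x,\ b,\ x',\ w .
$$
Now $z:=(u,x,u',x')$ is a cycle of $\M$, and $z':=(v,a,w,b)$ is a cycle of
$\B$ that avoids $x$ and $x'$.

The cycle $z$ bounds the sum of the triangles $uu'x$ and $uu'x'$, and $z'$
bounds the sum of the triangles $abv$ and $abw$. All four triangles lie in
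$Q$. Six points on the moment curve in $\R^4$ have a unique affine dependence
up to scaling, and its coefficients are nonzero with alternating signs. Hence
two triangles spanned by disjoint triples of such points meet if and only if
their vertices alternate. In that case they cross transversally in a single
point, interior to both. Among our four pairs of triangles, only $uu'x$ and
$abv$ alternate. So $z$ and $z'$ are linked in this case too, and $\K$ is not
vertex-decomposable.
\end{proof}

\end{document}
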